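\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\id}{{\mathfrak a}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On linear speciality in $\PP^n$ and the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linear systems, Fat points, Linear speciality, Koszul complex}
\subjclass[2020]{Primary: 14C20. Secondary: 14F17, 13D02.}

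\begin{abstract}
We give a short proof of the theorem of Brambilla, Dumitrescu and Postinghel on the cohomology of the strict transforms of a linear system in $\PP^n$ under the blow-up of its linear base locus. For any number of points we show that this cohomology is that of a truncated Koszul complex. Both parts of their theorem can be read off from the complex.
\end{abstract}

\maketitle

\section{Introduction}

The interpolation problem asks for the dimension of the linear system $\LL=\LL_{n,d}(m_1,\dots,m_s)$ of hypersurfaces of degree $d$ in complex projective space $\PP^n$ having multiplicity at least $m_i$ at general points $p_1,\dots,p_s$. One reason why a count of conditions may give the wrong answer is that the linear spaces spanned by the points can lie in the base locus with high multiplicity.

Brambilla, Dumitrescu and Postinghel \cite{BDP} measured this effect. They blow up the linear base cycles in order of dimension, and study the strict transform $D_{(r)}$ of $\LL$ obtained once dimension $r$ is reached. Their main theorem \cite[Theorem 4.6]{BDP} has two parts. The first compares the cohomology of $D_{(r)}$ with that of $D_{(r-1)}$, for any $s$. The second is a vanishing theorem for $s\le n+2$. In this paper we give a new proof of both parts, see Theorem \ref{main}. We do not treat their separate criterion for $s\ge n+3$, \cite[Theorem 5.3]{BDP}.

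The original proof is a simultaneous induction on three families of statements. It requires the effective cone, the exact multiplicities of the base cycles, the normal bundles of the exceptional divisors, the cohomology of multiples of a Cremona class, several binomial identities and repeated restriction to hyperplanes. Dumitrescu and Postinghel developed the same method further in \cite{DP,DP2}. More recently, Eur, Fink and Larson \cite{EFL} proved vanishing theorems for a large class of nef line bundles on wonderful varieties, and Crowley and Larson \cite{CL} identified the sections of line bundles on augmented wonderful varieties with inverse systems of power ideals. The divisors $D_{(r)}$ are in general not nef, and we do not use these results.

Our proof consists in showing that
\[
H^i(D_{(r)})\cong H^i\bigl(K^0\to K^1\to\dots\to K^{r+1}\bigr)\qquad\text{for all } i,
\]
where $K$ is the Koszul complex of the differential operators that define $\LL$, see Theorem \ref{koszul}. For the points of a single base cycle, both sides are easily seen to be concentrated in degree zero. In general, both sides are assembled from this case by one and the same Mayer--Vietoris complex. The first part of the main theorem then compares two consecutive truncations of $K$, and the second says that $K$ is exact in positive degrees if $s\le n+2$. We never restrict a line bundle to a divisor, and the binomial coefficients arise as the dimensions of the terms of $K$. Apart from basic sheaf cohomology, we use only the representation theory of $\mathfrak{sl}_2$ and the invariance of cohomology under birational pull-back between smooth varieties.

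The algebraic ingredients are classical. The description of fat points by differential operators is due to Emsalem and Iarrobino \cite{EI}, and the Euler characteristic of $K$ is the number that appears in the Fr\"oberg--Iarrobino conjecture, see \cite{Froberg,Chandler}. The exactness of $K$ for $n+2$ points comes from Stanley's theorem on monomial complete intersections \cite{Stanley}, and we include the short $\mathfrak{sl}_2$ argument, for which see Watanabe \cite{Watanabe}. Kuttler and Wallach \cite{KW} used this action to study $n+2$ points of $\PP^n$. Our contribution is the comparison of $K$ with the higher cohomology of the $D_{(r)}$, which to our knowledge is new.

Section \ref{algebra} introduces the complex $K$. Section \ref{geometry} contains the blow-up construction, the main theorem and its proof. Section \ref{final} adds two remarks, on which the proof does not depend.

\section{The Koszul complex of a linear system}\label{algebra}

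Throughout the paper $n,s\ge1$, $m_i\ge 0$, and $\LL=\LL_{n,d}(m_1,\dots,m_s)$ is \emph{non-empty}. The points $p_i=[v_i]$ need only be in linearly general position, that is, any $n+1$ or fewer of the vectors $v_i\in\CC^{n+1}$ are independent. For $I\subseteq\{1,\dots,s\}$ let $L_I$ be the span of the points $p_i$, $i\in I$, with $L_\emptyset=\emptyset$. Set $a_i:=d-m_i\ge0$, $a(I):=\sum_{i\in I}a_i$ and
\[
k_I:=\max\Bigl(\sum_{i\in I}m_i-(|I|-1)d,\ 0\Bigr)=\max\bigl(d-a(I),0\bigr).
\]

Let $S=\bigoplus_j S_j=\CC[x_1,\dots,x_{n+1}]$, with $S_j=0$ for $j<0$, and let $\partial_i$ be the derivative in the direction $v_i$. A form $F\in S_d$ has multiplicity at least $m_i$ at $p_i$ if and only if $\partial_i^{a_i+1}F=0$. Indeed, if $v_i$ is a coordinate vector, both conditions say that $F$ has degree at most $a_i$ in the corresponding variable. Hence the conditions at the points indexed by $J$ define the space
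\[
V_J:=\{F\in S_d:\ \partial_i^{a_i+1}F=0\text{ for all } i\in J\},
\]
which is non-zero because $\LL$ is non-empty.

\begin{definition}
The \emph{Koszul complex} $K$ of $\LL$ has terms
\[
K^p:=\bigoplus_{|I|=p}S_{d-a(I)-p},\qquad p\ge0.
\]
Its differential maps the summand $I$ to the summand $I\cup\{i\}$, for $i\notin I$, by $(-1)^{|\{j\in I:\,j<i\}|}\partial_i^{a_i+1}$.

If $\Delta$ is a family of subsets of $\{1,\dots,s\}$ closed under taking subsets, $K_\Delta$ is the quotient complex formed by the summands $I\in\Delta$. We write $K_J$ if $\Delta$ consists of the subsets of $J$, and $K_{(r)}=(K^0\to\dots\to K^{r+1})$ if it consists of the sets with at most $r+1$ elements.
\end{definition}

Thus $H^0(K_J)=V_J$ and, with the convention $\binom mn=0$ for $m<n$,
\begin{equation}\label{dimK}
\dim K^{p}=\sum_{|I|=p}\binom{n+k_I-p}{n}.
\end{equation}

\begin{lemma}\label{exact}
If $|J|\le n+2$, then $H^i(K_J)=0$ for $i\ge1$. Moreover $a(J)\ge d$ if $|J|=n+1$, and $a(J)\ge 2d$ if $|J|=n+2$.
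\end{lemma}

\begin{proof}
Say $J=\{1,\dots,t\}$, and choose coordinates with $\partial_i=\partial/\partial x_i$ for $i\le\min(t,n+1)$. The complex $K_J$ is a graded piece of the Koszul complex of the commuting operators $\partial_i^{a_i+1}$, $i\in J$, on all of $S$.

If $t\le n+1$, the latter is the tensor product over $\CC$ of $\CC[x_{t+1},\dots,x_{n+1}]$ and of the two-term complexes $\partial_i^{a_i+1}:\CC[x_i]\to\CC[x_i]$. These maps are onto, so there is cohomology only in degree zero. For $t=n+1$ this cohomology is
\[
B:=\bigotimes_{i=1}^{n+1}\CC[x_i]_{\le a_i},
\]
and $B_d=V_J\ne0$ gives $d\le a(J)$.

Let $t=n+2$ and $c:=a_{n+2}+1$. Rescaling the $v_i$, we may assume that $\partial_{n+2}=f:=\partial_1+\dots+\partial_{n+1}$. By the previous case and the long exact sequence for adding one operator to a Koszul complex, $K_J$ has the same cohomology as the two-term complex
\begin{equation}\label{fc}
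f^c:B_d\to B_{d-c}.
\end{equation}
The operators $\partial_i$, $\ 2x_i\partial_i-a_i$ and $a_ix_i-x_i^2\partial_i$ define the usual action of $\mathfrak{sl}_2$ on $\CC[x_i]_{\le a_i}$. So $B$ is a finite-dimensional $\mathfrak{sl}_2$-module with lowering operator $f$, in which $B_d$ is the space of weight $\lambda:=2d-(a_1+\dots+a_{n+1})$ and $B_{d-c}$ is that of weight $\lambda-2c$. In any such module $f^\mu$ is a bijection from weight $\mu$ to weight $-\mu$, for all $\mu\ge0$.

If $\lambda\ge c$, then \eqref{fc} would be injective, whereas its kernel is $V_J\ne0$. Hence $\lambda<c$, that is, $2d\le a(J)$. Now take $\mu=2c-\lambda>c$. The bijection $f^\mu=f^c\circ f^{\mu-c}$ onto $B_{d-c}$ factors through \eqref{fc}, which is therefore onto.
\end{proof}

The cycles to be blown up are indexed by
\[
\II:=\{I:\ |I|\le1\text{ or }k_I>0\},\qquad \II_r:=\{I\in\II:\ |I|\le r+1\}.
\]
These families are closed under taking subsets, and $k_I=d-a(I)$ for $I\in\II$. As in \cite{BDP}, the number $\bar r:=\max_{I\in\II}|I|-1$ is called the \emph{dimension of the linear base locus}. The summands of $K$ with $I\notin\II$ are zero, hence
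\begin{equation}\label{support}
K_{(r)}=K_{\II_r}\ \text{ for all } r,\qquad K_{(r)}=K\ \text{ for } r\ge\bar r.
\end{equation}

\begin{corollary}\label{meet}
If $I,J\in\II$, then $|I|\le n$ and $L_I\cap L_J=L_{I\cap J}$.
\end{corollary}

\begin{proof}
If $k_I>0$, then $a(I)<d$, so $|I|\le n$ by Lemma \ref{exact}. If also $k_J>0$, then $a(I\cup J)<2d$, so $|I\cup J|\le n+1$ by the same lemma. This bound holds as well if $|I|\le1$ or $|J|\le1$. Hence the vectors $v_i$, $i\in I\cup J$, are independent.
\end{proof}

\section{The cohomology of the strict transforms}\label{geometry}

\subsection{The iterated blow-up}

Set $X_{(-1)}:=\PP^n$. For $0\le r\le n-1$, let $X_{(r)}$ be the blow-up of $X_{(r-1)}$ along the strict transforms of the $L_I$ with $I\in\II$ and $|I|=r+1$. We write $E_I$ for the exceptional divisor over $L_I$ and for its later pull-backs, and $H$ for the pull-back of the hyperplane class. If $|I|=n$, then $E_I$ is the strict transform of the hyperplane $L_I$. Put $E_\emptyset:=0$ and $Z_J:=\sum_{I\subseteq J}E_I$.

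The next lemma is standard in the theory of wonderful models \cite{DCP}. We prove the case that we need.

\begin{lemma}\label{blowup}
The variety $X_{(r)}$ is smooth, and for $I,J\in\II_r$ the following hold on it.
\begin{enumerate}
\item[(a)] The scheme-theoretic preimage of $L_J$ is $Z_J$.
\item[(b)] If $E_I\cap E_J\neq\emptyset$, then $I\subseteq J$ or $J\subseteq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $J\in\II$, let $\id_J$ be the ideal sheaf of $L_J$, and $\id_{J,r}$ that of its strict transform in $X_{(r)}$, which is empty if $|J|\le r+1$. We show by induction on $r\ge-1$ that $X_{(r)}$ and these strict transforms are smooth, and that
\[
\id_J\OO_{X_{(r)}}=\OO\Bigl(-\sum_{I\subseteq J,\ |I|\le r+1}E_I\Bigr)\cdot\id_{J,r}.
\]
The case $r=-1$ is trivial. Let $I\in\II$ with $|I|=r+1$ and $I\not\subseteq J$, so that $|I\cap J|\le r$. By Corollary \ref{meet} and induction, on $X_{(r-1)}$ we have
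\[
\OO(-Z_{I\cap J})=(\id_I+\id_J)\OO\subseteq\OO(-Z_{I\cap J})\cdot(\id_{I,r-1}+\id_{J,r-1}),
\]
so the strict transforms of $L_I$ and $L_J$ are disjoint. Thus the centres of $X_{(r)}\to X_{(r-1)}$ are smooth and disjoint, and the strict transform of $L_J$ contains those with $I\subseteq J$ and misses the others. When a smooth centre inside a smooth subvariety is blown up, the strict transform of the subvariety is smooth, and the ideal of the subvariety pulls back to the product of the ideals of the exceptional divisor and of the strict transform. This completes the induction and proves (a).

By (a) and Corollary \ref{meet}, $\OO(-Z_I)+\OO(-Z_J)=\OO(-Z_{I\cap J})$. So the effective divisors $Z_I-Z_{I\cap J}$ and $Z_J-Z_{I\cap J}$ are disjoint. If neither of $I,J$ contains the other, these divisors contain $E_I$ and $E_J$ respectively, which gives (b).
\end{proof}

\subsection{The main theorem}

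The \emph{strict transform} of $\LL$ on $X_{(r)}$ is the class
\begin{equation}\label{strict}
D_{(r)}:=dH-\sum_{I\in\II_r}k_IE_I,
\end{equation}
as in \cite[Section 4.2]{BDP}; see also Section \ref{multiplicity}. We write $h^i(D_{(r)})$ for the dimension of $H^i(X_{(r)},\OO(D_{(r)}))$.

\begin{theorem}[{\cite[Theorem 4.6]{BDP}}]\label{main}
Let $\LL=\LL_{n,d}(m_1,\dots,m_s)$ be non-empty.
\begin{enumerate}
\item[(i)] Let $s$ be arbitrary and $1\le r\le\min(n,s)-1$. Then $h^i(D_{(r)})=h^i(D_{(r-1)})$ for $i\le r-1$, $\ h^i(D_{(r)})=0$ for $i\ge r+2$, and
\[
h^r(D_{(r)})-h^{r+1}(D_{(r)})=h^r(D_{(r-1)})-\sum_{|I|=r+1}\binom{n+k_I-r-1}{n}.
\]
\item[(ii)] Let $s\le n+2$ and $0\le r\le\min(n,s)-1$. Then $h^i(D_{(r)})=0$ for $i\ne0,r+1$. If $r\ge\bar r$, then also $h^{r+1}(D_{(r)})=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[\cite{BDP}]\label{dimension}
If $\LL$ is non-empty and $s\le n+2$, then
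\[
\dim(\LL)+1=\sum_{I}(-1)^{|I|}\binom{n+k_I-|I|}{n},
\]
so that $\LL$ is linearly non-special in the sense of \cite{BDP}. For $0\le r\le n-1$ one has
\[
h^{r+1}(D_{(r)})=\sum_{|I|\ge r+2}(-1)^{|I|-r}\binom{n+k_I-|I|}{n}.
\]
\end{corollary}

We will deduce both statements from the following more precise one.

\begin{theorem}\label{koszul}
Let $\LL$ be non-empty, with $s$ arbitrary. For $0\le r\le n-1$ and all $i$,
\[
H^i(X_{(r)},\OO(D_{(r)}))\cong H^i(K_{(r)}).
\]
\end{theorem}

\subsection{Proof of the main theorem}

Fix $r$ and write $X=X_{(r)}$. For a family $\Delta\subseteq\II_r$ closed under taking subsets, set
\[
D_\Delta:=dH-\sum_{I\in\Delta}k_IE_I,
\]
and write $D_J$ if $\Delta$ consists of the subsets of $J$. We view $\OO(D_\Delta)$ as a subsheaf of $\OO(dH)$, so that its global sections form a subspace of $S_d$.

Recall that if $\varphi:X\to Y$ is a birational morphism of smooth complex projective varieties, then $\varphi_*\OO_X=\OO_Y$ and $R^i\varphi_*\OO_X=0$ for $i\ge1$, see e.g.\ \cite[Theorem 5.10]{KM}. Therefore, for every line bundle $N$ on $Y$,
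\begin{equation}\label{birational}
H^i(X,\varphi^*N)\cong H^i(Y,N).
\end{equation}

We begin with a single base cycle.

\begin{proposition}\label{simplex}
If $J\in\II_r$, then $H^0(X,\OO(D_J))=V_J$ and $H^i(X,\OO(D_J))=0$ for $i\ge1$.
\end{proposition}

\begin{proof}
Let $q:=n-|J|\ge0$. Choose coordinates $x_i$, $i\in J$, and $y=(y_0,\dots,y_q)$ such that $p_i$ is the coordinate point of $x_i$. Then $L_J=\{y=0\}$ and $L_{J\setminus\{i\}}=\{y=0,\ x_i=0\}$. By Lemma \ref{blowup}(a), the projections $[y]$ and $[y:x_i]$ from these subspaces extend to a morphism
\[
\varphi:X\to\PP^q\times\prod_{i\in J}\PP^{q+1},
\]
under which the hyperplane classes of the factors pull back to $H-Z_J$ and $H-Z_{J\setminus\{i\}}$.

The closed graph of the projection $[y:x_i]\mapsto[y]$ is the $\PP^1$-bundle $\PP(\OO\oplus\OO(1))$ over $\PP^q$. So $\varphi$ maps $X$ to the fibre product $Y$ over $\PP^q$ of $|J|$ copies of this bundle. The variety $Y$ is smooth, and $\varphi:X\to Y$ is birational, being the identity in the affine coordinates $y_j/y_0$, $x_i/y_0$.

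Since $k_J+a(J)=d$ and $k_J+a(J\setminus I)=k_I$ for $I\subseteq J$, we have
\[
D_J=k_J(H-Z_J)+\sum_{i\in J}a_i\,(H-Z_{J\setminus\{i\}}).
\]
Thus $\OO(D_J)=\varphi^*N$, where $N$ is the restriction of $\OO(k_J,(a_i)_{i\in J})$ to $Y$. As $a_i\ge0$, the bundle $N$ has no higher direct images on $\PP^q$, and its direct image is
\[
\OO(k_J)\otimes\bigotimes_{i\in J}\Sym^{a_i}\bigl(\OO\oplus\OO(1)\bigr)=\bigoplus_{u}\OO(d-|u|).
\]
Here $u=(u_i)_{i\in J}$ runs over $0\le u_i\le a_i$, and $|u|=\sum u_i$. All the degrees $d-|u|$ are at least $k_J\ge0$. By \eqref{birational}, $\OO(D_J)$ has no higher cohomology, and its space of sections has the same dimension as $\bigoplus_u x^u\,\CC[y]_{d-|u|}=V_J$. This space is contained in $V_J$, because $k_{\{i\}}=m_i$, so the two are equal.
\end{proof}

To pass to the whole arrangement we use the usual Mayer--Vietoris (or \v Cech) construction. Let $A_T$ be vector spaces indexed by the subsets $T$ of a finite set, with compatible maps $A_T\to A_{T'}$ for $T\subseteq T'$. Ordering the finite set and taking alternating sums of these maps, we get a complex
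\begin{equation}\label{cech}
0\to A_\emptyset\to\bigoplus_{|T|=1}A_T\to\bigoplus_{|T|=2}A_T\to\cdots.
\end{equation}
Call an element $t$ an \emph{apex} if $A_T\to A_{T\cup\{t\}}$ is an isomorphism for every $T$. If there is an apex, then \eqref{cech} is exact, since up to a shift it is the mapping cone of an isomorphism.

\begin{proof}[Proof of Theorem \ref{koszul}]
For a subset $T$ of $\II_r$, put
\[
\Delta(T):=\{I\in\II_r:\ I\subseteq J\text{ for all }J\in T\}.
\]
Then $\Delta(\emptyset)=\II_r$, while for $T\ne\emptyset$ the family $\Delta(T)$ consists of the subsets of $J(T):=\bigcap_{J\in T}J\in\II_r$. For $T\subseteq T'$ there are inclusions $\OO(D_{\Delta(T)})\to\OO(D_{\Delta(T')})$ and projections $K_{\Delta(T)}\to K_{\Delta(T')}$. In view of \eqref{support}, they give two complexes of the form \eqref{cech}:
\begin{gather}
0\to\OO(D_{(r)})\to\bigoplus_{|T|=1}\OO(D_{J(T)})\to\bigoplus_{|T|=2}\OO(D_{J(T)})\to\cdots,\label{MV1}\\
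0\to K_{(r)}\to\bigoplus_{|T|=1}K_{J(T)}\to\bigoplus_{|T|=2}K_{J(T)}\to\cdots.\label{MV2}
\end{gather}

Both are exact, for the same reason: given $J\in\II_r$, a subset of $J$ belongs to $\Delta(T)$ if and only if it belongs to $\Delta(T\cup\{J\})$. Indeed, let $z\in X$. By Lemma \ref{blowup}(b), the sets $I$ with $z\in E_I$ form a chain, so all of them are contained in one $J\in\II_r$. This $J$ is an apex for the stalk of \eqref{MV1} at $z$. As a sequence of vector spaces, \eqref{MV2} is the direct sum over $I\in\II_r$ of the sequences formed by the summands with index $I$, and $I$ itself is an apex for that sequence.

For $T\neq\emptyset$, the sheaf $\OO(D_{J(T)})$ and the complex $K_{J(T)}$ have cohomology only in degree zero, by Proposition \ref{simplex} and Lemma \ref{exact}. In both cases it is the subspace $V_{J(T)}$ of $S_d$, and the maps induced by $T\subseteq T'$ are the inclusions between these subspaces. Hence the resolutions \eqref{MV1} and \eqref{MV2} identify both $H^i(X,\OO(D_{(r)}))$ and $H^i(K_{(r)})$ with the $i$-th cohomology of the complex
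\[
\bigoplus_{|T|=1}V_{J(T)}\to\bigoplus_{|T|=2}V_{J(T)}\to\cdots,
\]
whose first term is placed in degree zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{dimension}]
By Theorem \ref{koszul}, we have $h^i(D_{(r)})=\dim H^i(K)$ for $i\le r$ and $h^i(D_{(r)})=0$ for $i\ge r+2$. This gives the first two assertions of (i). The projection $K_{(r)}\to K_{(r-1)}$ has kernel $K^{r+1}$, placed in degree $r+1$, and yields the exact sequence
\[
0\to H^r(K_{(r)})\to H^r(K_{(r-1)})\to K^{r+1}\to H^{r+1}(K_{(r)})\to0.
\]
Together with \eqref{dimK}, this gives the third assertion.

If $s\le n+2$, then $H^i(K)=0$ for $i\ge1$ by Lemma \ref{exact}. Since $K_{(r)}=K$ for $r\ge\bar r$, part (ii) follows. Moreover, $\dim(\LL)+1=\dim H^0(K)$ is then the Euler characteristic of $K$, and the sequence
\[
0\to H^{r+1}(K_{(r)})\to K^{r+2}\to K^{r+3}\to\cdots
\]
is exact. By \eqref{dimK} this proves the corollary.
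\end{proof}

\subsection{Examples}

\begin{example}
For the system $\LL_{4,6}(5^3,4,3,2)$, considered in \cite{BDP}, the operators have orders $2,2,2,3,4,5$. The non-zero terms of $K$ have dimensions $210$, $265$, $63$, $1$. Hence $\dim(\LL)=6$, $h^1(D_{(0)})=62$ and $h^2(D_{(1)})=1$.
\end{example}

\begin{example}
For $\LL_{2,4}(2^5)$ we have $\bar r=0$, and $K$ is a map $S_4\to S_1^{\oplus5}$ between spaces of dimension $15$. Its kernel is spanned by the square of the conic through the points, so $h^1(D_{(0)})=1$. Thus part (ii) of Theorem \ref{main} fails for $s=n+3$.
\end{example}

\section{Concluding remarks}\label{final}

\subsection{The multiplicities of the base cycles}\label{multiplicity}

We have worked with the classes \eqref{strict} and never needed the fact, behind their name, that a general member of $\LL$ has multiplicity exactly $k_I$ along $L_I$, for $1\le|I|\le n$. This is \cite[Proposition 2.5]{BDP} for $s\le n+2$; for arbitrary $s$ see \cite[Proposition 4.2]{DP}. The lower bound is immediate: if the $p_i$, $i\in I$, are coordinate points, each monomial of a form in $V_I$ has degree at least $d-a(I)$ in the other variables.

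For $s\le n+2$ the upper bound also has a direct proof, by a union of hyperplanes in the spirit of \cite[Lemma 4.24]{CT}. Add points of multiplicity zero until $s=n+2$. Form a word $c_1c_2\cdots$ by writing each index $i$ exactly $a_i$ consecutive times, beginning with the indices in $I$. It has length at least $2d$ by Lemma \ref{exact}, and $c_t\ne c_{t+d}$ because $a_i\le d$. For $1\le t\le d$, take the hyperplane through all the points except $p_{c_t}$ and $p_{c_{t+d}}$. At most $a_i$ of these $d$ hyperplanes miss $p_i$, so their sum belongs to $\LL$. The $t$-th one contains $L_I$ if and only if $t>a(I)$, so the sum has multiplicity $k_I$ along $L_I$.

\subsection{More than $n+2$ points}

By Theorem \ref{koszul}, the cohomology that remains after blowing up the whole linear base locus is $H^i(K)$, for any $s$. One consequence is that, for a non-empty system with $s\ge n+2$,
\[
h^i(D_{(\bar r)})=0\qquad\text{for } i>s-n-2.
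\]
To see this, take $J=\{1,\dots,n+2\}$ and filter $K$ by $|I\setminus J|$. The graded pieces are sums of complexes of the form $K_J$, with the same $a_i$ and with $d$ replaced by integers $d'\le d$, each starting in a cohomological degree at most $s-n-2$. Lowering $d$ only lowers $\lambda$ in the proof of Lemma \ref{exact}, so \eqref{fc} remains onto, and each of these complexes has cohomology only in its first term.

\end{document}
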